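# Counting solutions of random k-SAT under Gibbs uniqueness: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Coja-Oghlan, Greenhill, Pfenninger, Rolvien, Zakharov and Zampetakis proved that the replica symmetric formula gives the exponential growth rate of the number of solutions of random $k$-SAT up to the Gibbs uniqueness threshold. We give a short, self-contained proof. It needs no interpolation bound, no analysis of an algorithm and no estimates on cycles, and it examines only neighbourhoods of bounded depth. We also give a short proof of their lower bound on the uniqueness threshold, and improve that bound for every $k\ge3$.

## 1. Statements and background

Fix $k\ge3$ and $d>0$. The formula $\Phi_n$ has variables $x_1,\dots,x_n$ and a $\mathrm{Po}(dn/k)$ number of independent uniform clauses, each on $k$ distinct variables. Let $Z(\Phi_n)$ be its number of solutions. We write $\bar x$ for the negation of a literal $x$.

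**Gibbs uniqueness.** Let $T$ be the random tree formula with root variable $o$ in which each variable has $\mathrm{Po}(d)$ child clauses, each clause has $k-1$ child variables, and all signs are independent and uniform. Let $T^\ell$ consist of the variables of generations $0,\dots,\ell$ and the clauses between them. A *boundary condition* is an assignment $\tau$ to generation $\ell$ that extends to a solution of $T^\ell$.

Given $T$, let $\mu_\ell$ be the probability that $o$ is true in a uniform solution of $T^\ell$, and let $\mu_\ell^\tau$ be this probability conditioned on $\tau$. *Gibbs uniqueness* holds at $d$ if
$$\mathbb E\max_\tau|\mu_\ell^\tau-\mu_\ell|\to0\qquad(\ell\to\infty).$$
The threshold $d_{\rm uniq}(k)$ is the infimum of the $d$ at which this fails.

**The formula.** For a law $\pi$ on $(0,1)$, take independent $D^\pm\sim\mathrm{Po}(d/2)$ and $\xi_j,\xi^\pm_{ij}\sim\pi$, and put
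$$P^\pm=\prod_{i=1}^{D^\pm}\Big(1-\prod_{j=1}^{k-1}\xi^\pm_{ij}\Big).$$
Let $\mathrm{BP}(\pi)$ be the law of $P^-/(P^-+P^+)$, and let
$$\mathcal B(\pi)=\mathbb E\log(P^-+P^+)-\frac{d(k-1)}k\,\mathbb E\log(1-\xi_1\cdots\xi_k).$$

**Theorem A** ([1, Theorem 1.1]). *Suppose Gibbs uniqueness holds at $d$, as it does whenever $d<d_{\rm uniq}(k)$. Then $\mathrm{BP}^\ell(\delta_{1/2})$ converges weakly to a law $\pi$ on $(0,1)$, both expectations in $\mathcal B(\pi)$ are finite, and*
$$\frac1n\log Z(\Phi_n)\to\mathcal B(\pi)\quad\text{in probability.}$$

**Theorem B.** *Let $f(z)=1-\frac12\exp(-dz^{k-1}/2)$ and $z_*=\max\{z\in[0,1]:z\le f(z)\}$. If $d(k-1)z_*^{k-2}<2$, then Gibbs uniqueness holds at $d$.*

### Previous work

Monasson and Zecchina [2] predicted the formula. Montanari and Shah [3] proved its positive-temperature version for an explicit range of $d$. Abbe and Montanari [4] proved that a limit exists for almost every small $d$, without identifying it. Achlioptas et al. [5] settled $k=2$.

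Theorem A is the main theorem of [1], and I know of no other proof of it. Theorem 1.2 of [1] is Theorem B with $z_*$ replaced by the larger number $f(1)$.

More recently, Carenini [6] proved that the satisfiability threshold exists. Panchenko proved the Mézard–Parisi formula at positive temperature [7] and, using arguments of Carenini and OpenAI, identified the threshold from its zero-temperature limit [8]. These results concern soft constraints, ground-state energy and satisfiability, rather than the number of solutions. None of them is used here.

### What is new

The contributions are the proof of Theorem A, and the sharper statement and short proof of Theorem B.

The proof in [1] takes its upper bound from the interpolation method [9, 10]. Its lower bound applies the Aizenman–Sims–Starr scheme [11] to hard constraints. There a single clause can change $\log\max(Z,1)$ by order $n$, so events of probability $1/n$ matter. Controlling them is the main work of [1]. It requires the PULP algorithm, doubly exponential tail bounds, neighbourhoods of depth $\log\log n$, and a case analysis of their cycles.

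We avoid all of this, and the interpolation bound, in three steps.

1. A self-bounding inequality on the tree shows that, under uniqueness, a literal can be made true by a local repair of finite mean size (Lemma 2).
2. This first moment shows that replacing hard constraints by a large finite penalty barely changes $n^{-1}\log Z$ (Proposition 3).
3. At a fixed penalty, events of vanishing probability are harmless. The same first moment lets the penalty tend to infinity by dominated convergence (Proposition 4).

The upper and lower bounds come out together, and satisfiability is proved along the way.

### Tools

We use Hall's marriage theorem, the Efron–Stein inequality, Skorokhod's representation theorem, and the usual local convergence:

**(LC)** *In a random formula with $n$ variables and $\mathrm{Po}(dn/k+O(1))$ clauses, for fixed $r$ and $\ell$, the depth-$\ell$ neighbourhoods of $x_1,\dots,x_r$ converge jointly in total variation to $r$ disjoint independent copies of $T^\ell$.*

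Indeed, in a breadth-first search each variable reveals a Poisson number of new clauses with mean $d+o(1)$, and a bounded number of steps revisits a variable with probability $O(1/n)$.

## 2. Autarkies

For a finite formula, let $H(\sigma)$ be the number of clauses violated by the assignment $\sigma$. For an integer $\beta\ge1$, put
$$Z_\beta=\sum_\sigma e^{-\beta H(\sigma)},\qquad \nu_\beta(\sigma)=e^{-\beta H(\sigma)}/Z_\beta .$$

An *autarky* [12] is a set $\alpha$ of literals, with no complementary pair, such that every clause containing the negation of a literal of $\alpha$ also contains a literal of $\alpha$. Thus overwriting an assignment to make $\alpha$ true never breaks a satisfied clause.

**Lemma 1.** *Let $\nu$ be $\nu_\beta$ conditioned on satisfying a given satisfiable set of clauses of the formula, possibly empty. Let $\alpha$ be an autarky, and let $a$ be any clause of the formula that contains a literal of $\alpha$. Then*

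(a) $\nu(\text{all of }\alpha\text{ is true})\ge2^{-|\alpha|}$;

(b) $\nu(a\text{ is violated})\le 2^{|\alpha|}e^{-\beta}\,\nu(a\text{ is satisfied})$.

*Proof.* Overwriting by $\alpha$ is at most $2^{|\alpha|}$-to-one, preserves the conditioning, and does not increase $H$. This gives (a). If $a$ was violated, it becomes satisfied and $H$ drops by at least one. This gives (b). ∎

For the uniform measure on solutions, (a) is the observation behind [1, Lemma 2.8].

## 3. The tree

For a literal $x$ of $T$, let $T_x$ be the subtree formed by its variable and all descendants. Let $\partial x$ be the set of child clauses of that variable which contain the literal $x$. For a clause $a$, let $a'$ be the set of its $k-1$ literals on child variables. The sizes of $\partial o$ and $\partial\bar o$ are independent $\mathrm{Po}(d/2)$ variables.

### Marginals

Let $I_\ell$ be the smallest interval containing all the $\mu_\ell^\tau$. Conditioning on generation $\ell$ shows that $\mu_\ell\in I_\ell$ and $I_{\ell+1}\subseteq I_\ell$. Hence
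$$\text{Gibbs uniqueness}\iff |I_\ell|\to0\ \text{ almost surely.}\tag{1}$$

Write $\mu_\ell(x)$ and $I_\ell(x)$ for the same quantities computed in $T_x$, for the event that $x$ is true. Then
$$\mu_{\ell+1}=\frac{P(\bar o)}{P(\bar o)+P(o)},\qquad P(x)=\prod_{a\in\partial x}\Big(1-\prod_{y\in a'}\mu_\ell(\bar y)\Big).\tag{2}$$
To see this, choose independent uniform solutions of the first-generation subtrees. They are compatible with $o$ being true with probability $P(\bar o)$, and with $o$ being false with probability $P(o)$. The same identity holds under any boundary condition.

By sign symmetry, the $\mu_\ell(\bar y)$ in (2) are independent copies of $\mu_\ell$. Since $\mu_0=1/2$, the law of $\mu_\ell$ is $\mathrm{BP}^\ell(\delta_{1/2})$.

### The cost of making a literal true

Put $\rho_0(x)=\infty$ and
$$\rho_{\ell+1}(x)=1+\sum_{a\in\partial\bar x}\ \min_{y\in a'}\rho_\ell(y).\tag{3}$$
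These numbers decrease in $\ell$ to a limit $\rho(x)\in\mathbb N\cup\{\infty\}$, which satisfies (3) without subscripts. Write $\rho=\rho(o)$ and $q_s=\mathbb P(\rho>s)$.

If $\rho(x)<\infty$, start from $x$ and recursively choose a minimising literal in each clause of the sum. This produces an autarky $\alpha(x)$ of $T_x$ that contains $x$, has size $\rho(x)$, and lies in generations $0,\dots,\rho(x)-1$ of $T_x$.

If moreover $x\in a'$, then $\alpha(x)$ is an autarky of all of $T$. Indeed, the only further clause it touches is $a$, which it satisfies.

**Lemma 2.** (a) *Gibbs uniqueness implies $\rho<\infty$ almost surely.*

(b) *If $\rho<\infty$ almost surely, then $\mathbb E\rho<\infty$.*

*Proof.* (a) This is the forcing obstruction to uniqueness used in [3]. We claim that if $\rho_\ell(x)=\infty$, then some boundary condition at depth $\ell$ in $T_x$ forces $x$ to be false.

This is trivial for $\ell=0$. If $\rho_{\ell+1}(x)=\infty$, then some $a\in\partial\bar x$ has $\rho_\ell(y)=\infty$ for all $y\in a'$. By induction we can force all these $y$ to be false, and then $a$ forces $x$ to be false. In the other branches choose boundary values compatible with $x$ being false. Such values exist because every clause can be satisfied by a child. This proves the claim.

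Now $\rho(o)$ and $\rho(\bar o)$ depend on disjoint sets of branches, and are independent and identically distributed. So with probability at least $\mathbb P(\rho=\infty)^2$ we have $I_\ell=[0,1]$ for every $\ell$. Apply (1).

(b) Truncate the recursion for $\rho$ at an integer $t$ and take expectations:
$$\sum_{s=0}^{t-1}q_s\le1+\frac d2\sum_{s=0}^{t-1}q_s^{\,k-1}.$$
Since $q_s\downarrow0$ and $k\ge3$, there is an $M$ with $d\,q_M^{k-2}\le1$. The right side is then at most $1+dM/2+\frac12\sum_{s<t}q_s$. Rearranging and letting $t\to\infty$ gives $\mathbb E\rho\le2+dM$. ∎

Suppose $\rho<\infty$ almost surely. For large $\ell$, the autarkies $\alpha(o)$ and $\alpha(\bar o)$ do not reach generation $\ell$, so overwriting by either respects every boundary condition. The proof of Lemma 1(a) therefore gives
$$I_\ell\subseteq\big[2^{-\rho(o)},\,1-2^{-\rho(\bar o)}\big]\quad\text{for all large }\ell.\tag{4}$$

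Under uniqueness, the intervals $I_\ell$ shrink almost surely to a point $\mu$, which lies in $(0,1)$ by (4), and $\mu_\ell\to\mu$. This proves the first assertion of Theorem A, with $\pi$ the law of $\mu$.

## 4. Hard and soft constraints are close

**Proposition 3.** *If $\mathbb E\rho<\infty$, then for every $\varepsilon>0$,*
$$\lim_{\beta\to\infty}\limsup_{n\to\infty}\ \mathbb P\big(\log Z_\beta(\Phi_n)-\log Z(\Phi_n)>\varepsilon n\big)=0,$$
*where $\log0=-\infty$.*

*Proof.* Call a clause of $\Phi_n$ *light* if it contains a literal of some autarky of size at most $\beta$, and *heavy* otherwise. Let $K$ be the set of heavy clauses, let $W$ be the set of their variables, and put $N=\sum_{v\in W}\deg v$. Note that $|K|\le N$ and $|W|\le N$.

*Step 1: $N$ is small.* By symmetry, $\mathbb EN/n=\mathbb E[\deg(x_1)\mathbf 1\{x_1\in W\}]$. Use (LC) to couple the depth-$(\beta+1)$ neighbourhood of $x_1$ with $T^{\beta+1}$. Since $\deg x_1\sim\mathrm{Po}(d)$, failure of the coupling contributes $o(1)$.

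When the coupling succeeds, a clause $a$ at the root is light if some $y\in a'$ has $\rho(y)\le\beta$. Given that the root of $T$ has degree $D$, the probability that one of its clauses has no such $y$ is at most $Dq_\beta$. Hence
$$\limsup_n\ \mathbb EN/n\le(d^2+d)\,q_\beta=o(1/\beta)\qquad(\beta\to\infty),\tag{5}$$
where the last step uses $\mathbb E\rho<\infty$.

*Step 2: small sets of clauses are satisfiable.* This is the standard matching argument (cf. [13]). The number of clauses inside a given set of $j$ variables is Poisson with mean at most $dj(j/n)^2$. So the probability that some $j$ variables contain at least $j$ clauses is at most
$$\binom nj\frac{\big(dj(j/n)^2\big)^j}{j!}\le\Big(\frac{e^2dj}{n}\Big)^j.$$
Let $\delta=\min\{1,1/(2e^2d)\}$. The sum of these bounds over $1\le j\le\delta n$ tends to $0$, since each term does and the $j$th term is at most $2^{-j}$.

Thus, with probability $1-o(1)$, any $j\le\delta n$ clauses involve at least $j$ variables. By Hall's theorem, every set of at most $\delta n$ clauses can then be matched to distinct variables, and so is satisfiable. In particular, $K$ is then satisfiable if $N\le\delta n$.

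*Step 3: a deterministic comparison.* Suppose $K$ is satisfiable, and fix an assignment of $W$ that satisfies it. Overwriting by this assignment is at most $2^N$-to-one and raises $H$ by at most $N$. Therefore
$$\nu_\beta(K\text{ is satisfied})\ge2^{-N}e^{-\beta N}.$$
Now impose the light clauses one at a time. By Lemma 1(b), each is satisfied with conditional probability at least $1/(1+(2/e)^\beta)$. Since $Z/Z_\beta$ is the $\nu_\beta$-probability that all clauses are satisfied,
$$0\le\log Z_\beta-\log Z\le(\beta+1)N+(2/e)^\beta m,$$
where $m$ is the number of clauses.

By Markov's inequality, the probability in the proposition is at most
$$o(1)+\frac{\mathbb EN}{\delta n}+\frac{(\beta+1)\,\mathbb EN+(2/e)^\beta dn/k}{\varepsilon n}.$$
The result follows from (5). ∎

## 5. The cavity computation

**Proposition 4.** *Under Gibbs uniqueness, both expectations in $\mathcal B(\pi)$ are finite, and*
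$$\lim_{\beta\to\infty}\limsup_{n\to\infty}\big|\mathbb E\log Z_\beta(\Phi_{n+1})-\mathbb E\log Z_\beta(\Phi_n)-\mathcal B(\pi)\big|=0.$$

*Proof.* Let $\Psi_n$ be the random formula with $n$ variables and $\mathrm{Po}(d(n+1-k)/k)$ clauses, and let $\nu_{n,\beta}$ be its measure $\nu_\beta$.

By (LC) and Skorokhod's theorem, we can couple all the $\Psi_n$ with independent copies $T_1,T_2,\dots$ of $T$ so that the following holds almost surely. For every $r$ and $\ell$, and all large $n$, the depth-$\ell$ neighbourhoods of $x_1,\dots,x_r$ are disjoint copies of $T_1^\ell,\dots,T_r^\ell$. We identify $x_i$ with the root of $T_i$. Every finite autarky of this forest is then an autarky of $\Psi_n$ for all large $n$.

Given the trees, let $\lambda$ be the product measure under which $x_i$ is true with probability $\mu(T_i)$. These probabilities are independent with law $\pi$.

*Step 1: the roots decouple.* Let $\theta_{n,\beta}(r)$ be the total variation distance between the laws of $(x_1,\dots,x_r)$ under $\nu_{n,\beta}$ and under $\lambda$. We claim that almost surely, for every $r$,
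$$\lim_{\beta\to\infty}\limsup_{n\to\infty}\theta_{n,\beta}(r)=0.\tag{6}$$

Fix $\ell\ge1$, and let $A$ be the finite set of clauses of $T_1^\ell,\dots,T_r^\ell$. By Lemma 2(a), each clause of $A$ contains a literal of a finite autarky of the forest. By Lemma 1(b), for large $n$,
$$\nu_{n,\beta}(A\text{ is not satisfied})\le Ce^{-\beta},$$
where $C$ depends only on the trees, $r$ and $\ell$.

Condition on $A$ being satisfied, and on all variables except those in generations $0,\dots,\ell-1$ of the $r$ trees. Every clause containing a free variable belongs to $A$. So the trees now carry independent uniform solutions, each subject to a boundary condition. In particular, $x_1,\dots,x_r$ are independent, and the marginal of $x_i$ lies in $I_\ell(T_i)$, as does $\mu(T_i)$. Averaging over the conditioning gives, for large $n$,
$$\theta_{n,\beta}(r)\le Ce^{-\beta}+\sum_{i\le r}|I_\ell(T_i)|.$$
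Let $n$, then $\beta$, then $\ell$ tend to infinity. By (1), this proves (6).

*Step 2: two ways to extend $\Psi_n$.* We use the Aizenman–Sims–Starr coupling [11], as in [1, 5].

- (i) Adding $\mathrm{Po}(d(k-1)/k)$ random clauses gives a copy of $\Phi_n$.
- (ii) Adding a new variable, with $D^+$ random clauses containing it positively and $D^-$ containing it negatively, gives a copy of $\Phi_{n+1}$.

We treat both cases at once. The numbers of new clauses are taken to be the same for all $n$, and independent of everything above. Let $r$ be the number of occurrences of old variables in the new clauses. It has finite moments, and the extension changes $\log Z_\beta$ by at most $\beta r+1$.

Given $r$, these occurrences involve distinct variables except with probability at most $r^2/n$. The law of $\Psi_n$ is invariant under permuting and negating variables. So, for fixed $\beta$, we may take the old literals in the new clauses to be $\bar x_1,\dots,\bar x_r$, at a cost of $O(1/n)$ in the expected change of $\log Z_\beta$.

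With this choice the change equals
$$X_{n,\beta}=\log\int g_\beta\,d\nu_{n,\beta}.$$
Here $g_\beta(x_1,\dots,x_r)$ is $\exp(-\beta\cdot\#\{\text{violated new clauses}\})$, summed in case (ii) over the two values of the new variable. If $r>n$, set $X_{n,\beta}=0$.

We have $e^{-\beta r}\le g_\beta\le2$, and $g_\beta\ge1$ when $x_1,\dots,x_r$ are all false. Put
$$g_\infty=\lim_{\beta\to\infty}g_\beta,\qquad X=\log\int g_\infty\,d\lambda.$$
In case (i), $X$ is a sum of $\mathrm{Po}(d(k-1)/k)$ independent copies of $\log(1-\xi_1\cdots\xi_k)$. In case (ii), $X$ has the law of $\log(P^-+P^+)$. So it suffices to show, in both cases, that $X$ is integrable and
$$\lim_{\beta\to\infty}\limsup_{n\to\infty}\mathbb E|X_{n,\beta}-X|=0.\tag{7}$$

*Step 3: domination.* Let $R=\sum_{i\le r}\rho(\bar x_i)$. By Lemma 2, $\mathbb ER=\mathbb Er\cdot\mathbb E\rho<\infty$.

For large $n$, the union of the $\alpha(\bar x_i)$, $i\le r$, is an autarky of $\Psi_n$ of size $R$. By Lemma 1(a), $x_1,\dots,x_r$ are then all false with $\nu_{n,\beta}$-probability at least $2^{-R}$. By (4), the same bound holds under $\lambda$. Hence, for large $n$, both integrals above lie in $[2^{-R},2]$. In particular, $X$ is integrable, and
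$$Y_\beta:=\limsup_n|X_{n,\beta}-X|\le R+1.$$

The two integrals differ by at most $\max|g_\beta-g_\infty|+2\theta_{n,\beta}(r)$. So (6) gives $Y_\beta\to0$ almost surely, and dominated convergence gives $\mathbb EY_\beta\to0$.

Finally, for fixed $\beta$ we have $|X_{n,\beta}|\le\beta r+1$ for every $n$. The reverse Fatou lemma gives $\limsup_n\mathbb E|X_{n,\beta}-X|\le\mathbb EY_\beta$. This proves (7). ∎

### Proof of Theorem A

It remains to prove convergence in probability. Adding or replacing one clause changes $\log Z_\beta$ by at most $\beta$. Given the number $m$ of clauses, the variance of $\log Z_\beta$ is therefore at most $\beta^2m$ by Efron–Stein, and its mean is a $\beta$-Lipschitz function of $m$. Thus
$$\operatorname{Var}\log Z_\beta(\Phi_n)\le2\beta^2dn/k.$$

Fix $\varepsilon>0$. Summing the increments in Proposition 4 shows that, for all large $\beta$,
$$\limsup_n\big|n^{-1}\mathbb E\log Z_\beta(\Phi_n)-\mathcal B(\pi)\big|<\varepsilon .$$
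For such $\beta$, Chebyshev's inequality and $Z\le Z_\beta$ give
$$\limsup_n\mathbb P\big(|n^{-1}\log Z-\mathcal B(\pi)|>3\varepsilon\big)\le\limsup_n\mathbb P\big(\log Z_\beta-\log Z>\varepsilon n\big).$$
By Lemma 2 and Proposition 3, the right side tends to $0$ as $\beta\to\infty$. ∎

## 6. Proof of Theorem B

This section is not needed for Theorem A. We track extreme marginals as in [3], and expand a logarithm into moments as in [9].

*Step 1: integrability.* By (3), $p=\mathbb P(\rho=\infty)$ satisfies $p=1-\exp(-dp^{k-1}/2)\le f(p)$. Hence $p\le z_*$, and
$$p\le\tfrac d2p^{k-1}\le\tfrac d2z_*^{k-2}p.$$
The hypothesis forces $p=0$, so $\mathbb E\rho<\infty$ by Lemma 2(b).

Let $[L,U]=\bigcap_\ell I_\ell$. By (4), $0<L\le U<1$, and $\log L$ and $\log(1-U)$ are integrable. By sign symmetry, $(L,U)$ has the same law as $(1-U,1-L)$. Therefore
$$\Delta:=\mathbb E\log\frac{1-L}{1-U}=\mathbb E\log\frac UL\in[0,\infty).$$
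By (1), it suffices to show that $\Delta=0$.

Define $P_L(x)$ and $P_U(x)$ like $P(x)$ in (2), with $\mu_\ell(\bar y)$ replaced by the lower and upper endpoint of $\bigcap_\ell I_\ell(\bar y)$, respectively. Apply (2) under an arbitrary boundary condition, bound each factor, and let $\ell\to\infty$. This gives
$$\frac U{1-U}\le\frac{P_L(\bar o)}{P_U(o)},\qquad\frac L{1-L}\ge\frac{P_U(\bar o)}{P_L(o)}.\tag{8}$$

*Step 2: the mean of $U$.* Since $P_L(\bar o)\le1$ and $0<P_U(o)\le1$, the first inequality in (8) gives
$$U\le\frac1{1+P_U(o)}\le1-\frac12P_U(o).$$
Moreover, $\mathbb EP_U(o)=\exp(-d(\mathbb EU)^{k-1}/2)$. So $\mathbb EU\le f(\mathbb EU)$, and hence $\mathbb EU\le z_*$.

*Step 3: contraction.* Let $(L_i,U_i)$ be independent copies of $(L,U)$. Divide the two inequalities in (8), take logarithms and expectations, and use $-\log(1-t)=\sum_{j\ge1}t^j/j$:
$$
\begin{aligned}
2\Delta&\le d\;\mathbb E\log\frac{1-L_1\cdots L_{k-1}}{1-U_1\cdots U_{k-1}}
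=d\sum_{j\ge1}\frac{\mathbb E[U^j]^{k-1}-\mathbb E[L^j]^{k-1}}j\\
&\le d(k-1)z_*^{k-2}\sum_{j\ge1}\frac{\mathbb E[U^j]-\mathbb E[L^j]}j
=d(k-1)z_*^{k-2}\,\Delta .
\end{aligned}
$$
The second inequality is the mean value theorem, using $\mathbb E[L^j]\le\mathbb E[U^j]\le z_*$. Since $d(k-1)z_*^{k-2}<2$, we conclude that $\Delta=0$. ∎

**Comparison with [1].** Since $f$ is increasing, every iterate $f(1),f(f(1)),\dots$ is an upper bound on $z_*$. The first iterate gives exactly [1, Theorem 1.2]. The second gives a strictly larger range of $d$ for every $k\ge3$.

The hypothesis of Theorem B is monotone in $d$, so checking it at one value of $d$ bounds $d_{\rm uniq}(k)$ from below. Eight iterations give the following values.

| $k$ | lower bound on $d_{\rm uniq}(k)$ in [1] | new lower bound | upper bound on $z_*$ at the new value |
|---|---|---|---|
| 3 | 1.3431 | 1.57 | 0.6365 |
| 4 | 1.2451 | 1.9 | 0.592 |
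| 5 | 1.2635 | 2.7 | 0.567 |
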